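\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ev}{ev}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\cC{\mathcal{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\title[A sharp bound for the number of inner Galois points]
{Lines joining Galois points and a sharp bound for the number of inner Galois points of a plane curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
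A smooth point of an irreducible complex plane curve is an inner Galois point if the projection from it is a Galois covering. We prove Yoshihara's conjecture that a curve of degree $d\geq 4$, with arbitrary singularities, has at most four inner Galois points. Only one curve, a smooth quartic, has four, and the sharp bound for singular curves is three. The main tool is a description of the branches of the curve along a line joining two Galois points. It also leads to a proof that there is at most one inner Galois point when $d\geq 66$.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the points from which a plane curve is seen as a Galois covering of the line. Let $\cC\subset\PP^2$ be an irreducible complex curve of degree $d\geq4$ and geometric genus $g$. Following Yoshihara, a smooth point of $\cC$ is called an \emph{inner Galois point} if the projection from it is Galois. The number of such points is denoted by $\delta(\cC)$.

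For smooth curves this number is well understood (cf.~\cite{MY,Yos}). One has $\delta(\cC)\leq1$ unless $\cC$ is projectively equivalent to the quartic
\begin{equation}\label{eq-quartic}
X_0^4+X_1^4+X_1X_2^3=0,
\end{equation}
for which $\delta(\cC)=4$. In the smooth case the Galois groups act by projective transformations. On a singular curve they need not do so, and the group of a point need not even fix that point.

Yoshihara conjectured that $\delta(\cC)\leq4$ whatever the singularities of $\cC$ are (see \cite[Conjecture~1.1]{F-zero}; its companion for points outside the curve is not treated here). Miura~\cite{Miura} obtained an inequality for $d-1$ prime, which gives the bound for quartics. Fukasawa proved $\delta(\cC)<3(2g-2)+3d$ in general~\cite{F-bounds}. He also verified the conjecture in special cases, among them the non-immersed curves of positive genus~\cite{F-zero}. Pairs of inner Galois points were characterized in~\cite{F-two}, and the groups they generate were classified in~\cite{KLT} under the assumption that each group fixes its own point.

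We have two aims. The first is to prove the conjecture in a sharper form: $\delta(\cC)\leq3$ for every curve other than~\eqref{eq-quartic} (see Theorem~\ref{thm-main}). The value three is attained by singular curves. The second is to show that singular curves of large degree behave like smooth ones, namely $\delta(\cC)\leq1$ for $d\geq66$ (see Theorem~\ref{thm-large}). By the Lefschetz principle, both results hold over any algebraically closed field of characteristic zero.

If $g\geq1$, the line joining two Galois points meets $\cC$ again at points whose coordinates are distinct roots of unity, and the tangents there are concurrent (see \S\ref{sec-lines}). For $g\geq2$ the first fact forces the genus to be small, while the second forces the automorphism group to be large. These constraints are compared in \S\ref{sec-positive}, where elliptic curves are also treated. For rational curves we count flexes and apply the genus formula to the dual curve, as is done in~\cite{F-bounds}. After a local study of the singular branches this leaves only the degrees $5$ and $7$, which are settled by direct calculation (see \S\ref{sec-rational}). Notation and classical results are collected in \S\ref{sec-prelim}.

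\section{Preliminaries}\label{sec-prelim}

Throughout the paper $m:=d-1\geq3$, the map $\varphi:X\to\cC$ is the normalization, and $K$ is a canonical divisor of $X$. Smooth points of $\cC$ are identified with their preimages, and reduced divisors with their supports. A line $\ell$ is called \emph{transversal} if $\varphi^*\ell$ is reduced.

\subsection{Galois points}
The projection $\pi_P:X\to\PP^1$ from a smooth point $P\in\cC$ has degree $m$. Its fibers are the divisors $\varphi^*\ell-P$, where $\ell$ runs over the lines through $P$. Its ramification index at $z\in X$ is denoted by $e_P(z)$.

\begin{dfn}
The point $P$ is an (inner) \emph{Galois point} if $\pi_P$ is a Galois covering. Its group is denoted by $G_P\subset\Aut(X)$, and the set of Galois points by $\Delta$. A line through $P$ is a \emph{branch line} of $P$ if the corresponding fiber is not reduced.
\end{dfn}

The set $\Delta$ is finite by \cite[Corollary~1.3]{F-bounds}. The following result is due to Fukasawa (see \cite[Lemma~3.1]{F-bounds} and \cite[Theorem~1]{F-two}). We recall its short proof.

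\begin{lemma}\label{lemma-pair}
Let $P,Q\in\Delta$ be distinct. Then $G_P\cap G_Q=\{1\}$ and the line $PQ$ is transversal. If $D=P+Q+R$ is the divisor that it cuts on $X$, then $G_P$ acts simply transitively on $Q+R$, and so does $G_Q$ on $P+R$.
\end{lemma}

\begin{proof}
Put $PQ$ at infinity and choose affine coordinates with $\pi_P=x$ and $\pi_Q=y$. Since $\CC(X)=\CC(x,y)$, the two groups meet trivially.

Let $a,b$ be the multiplicities of $P,Q$ in $D$. All points of the fiber $D-P$ have multiplicity $b$, and all points of $D-Q$ have multiplicity $a$. Hence $a\in\{1,b+1\}$ and $b\in\{1,a+1\}$. If $(a,b)\neq(1,1)$, then $\{a,b\}=\{1,2\}$ and $D$ has no third point, so $d=3$. Thus $D$ is reduced, and the last claim follows.
\end{proof}

\begin{notation}
Whenever a pair $P,Q$ is given, $D$, $R$, $x$ and $y$ keep the meaning above. Thus $R$ has $m-1$ points, and the polar divisors of $x$ and $y$ are $F:=Q+R$ and $P+R$ respectively.
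\end{notation}

\subsection{Pl\"ucker's formulas}
Let $0<\mu_z<\nu_z$ be the orders of vanishing of linear forms at $z\in X$. The order $\nu_z$ is attained by the tangent line at $z$. The weights $\wt(z):=\mu_z+\nu_z-3$ satisfy
\begin{equation}\label{eq-flex}
\sum_{z\in X}\wt(z)=3(2g-2)+3d.
\end{equation}
The dual curve $\cC^*$ is birational to $X$ and has degree $2g-2+2d-\sum_z(\mu_z-1)$. Its branch at $z$ has multiplicity $\nu_z-\mu_z$ (see \cite[Chapter~2, \S4]{GH}).

\begin{rem}\label{rem-branch}
By Lemma~\ref{lemma-pair}, a branch line of $P\in\Delta$ contains no other Galois point. Hence, if $\mu_z=1$, at most one $P\in\Delta$ has $e_P(z)\geq2$. If $\mu_z\geq2$, then $e_P(z)=\mu_z$ for all $P\in\Delta$ with at most one exception, which lies on the tangent at $z$ and has $e_P(z)=\nu_z$. In all cases $e_P(z)-2\leq\wt(z)$.
\end{rem}

\subsection{The formulas of Castelnuovo and Hurwitz}
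Suppose $X$ maps birationally onto a non-degenerate curve of degree at most $n$ in $\PP^r$. Castelnuovo's bound (see \cite[Chapter~III, \S2]{ACGH}) gives
\begin{equation}\label{eq-cast}
g\leq\sum_{i\geq1}\max\{0,\,n-1-i(r-1)\}\leq\frac{(2n-r-1)^2}{8(r-1)}.
\end{equation}

Suppose now that $g\geq2$ and $\Delta\neq\emptyset$, so that $X/\Aut(X)$ is rational. Let $\Omega$ be an orbit of $\Aut(X)$ with stabilizers of order $N\geq2$. Let $n_1,\dots,n_k$ be the orders of the stabilizers on the other non-free orbits. The Riemann--Hurwitz formula reads
\begin{equation}\label{eq-hurwitz}
2g-2=|\Omega|\,(N\theta-1),\qquad \theta:=\sum_i\Big(1-\frac1{n_i}\Big)-1.
\end{equation}
The only positive values of $\theta$ below $\frac13$ are $\frac16$, $\frac14$ and $\frac3{10}$. They correspond to $(n_i)=(2,3)$, $(2,4)$ and $(2,5)$.

\section{Lines joining two Galois points}\label{sec-lines}

In this section $g\geq1$, so the stabilizer in $\Aut(X)$ of any point is finite and cyclic. Fix two Galois points $P\neq Q$. The points of $D$ lie in a single orbit $\Omega$ of $\Aut(X)$. Denote by $N$ the order of their stabilizers.

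Choose $r_0\in R$ and a local coordinate $t$ at $r_0$ in which the stabilizer acts linearly. For $r\in R$, let $\sigma_r\in G_P$ and $\tau_r\in G_Q$ be the elements that send $r_0$ to $r$. Then $\tau_r^{-1}\sigma_r$ fixes $r_0$, so it has the form $t\mapsto\omega_rt$ with $\omega_r^N=1$.

\begin{prop}\label{prop-line}
The numbers $\omega_r$ are distinct, and hence $N\geq m-1$. Moreover, $x$ and $y$ can be chosen so that the following hold:
\begin{enumerate}
\item The coordinate $x/y$ of the line $PQ$ takes the values $0$, $\infty$ and $\omega_r$ at $P$, $Q$ and $r\in R$ respectively. In particular, $\varphi$ is injective on $D$.
\item The tangent at $r\in R$ is $x=\omega_ry$. Thus the tangents at the points of $R$ are distinct lines through a common point $O$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\omega_r=\omega_{r'}$, then $\sigma_{r'}\sigma_r^{-1}=\tau_{r'}\tau_r^{-1}$. This element is trivial by Lemma~\ref{lemma-pair}, so $r=r'$.

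Both $x$ and $y$ have a simple pole at $r_0$. After scaling and translating them, both have an expansion $t^{-1}+O(t)$. Parametrize the branch at $r$ by $\sigma_r(t)$. Since $x$ is $G_P$-invariant and $y$ is $G_Q$-invariant, one has
$$
x(\sigma_r(t))=x(t)=t^{-1}+O(t),\qquad y(\sigma_r(t))=y(\omega_rt)=\omega_r^{-1}t^{-1}+O(t).
$$
Both claims follow.
\end{proof}

\begin{cor}\label{cor-collinear}
If $R$ contains a third Galois point $P'$, then $m\leq4$ and $\omega_r/\omega_{P'}$ is a primitive sixth root of unity for all $r\in R\setminus\{P'\}$. If four Galois points are collinear, then $m=3$.
\end{cor}

\begin{proof}
Let $\vartheta$ be the coordinate on the line with values $0,\infty,1$ at $P,Q,P'$. The other $m-2$ points of $D$ have distinct coordinates. They satisfy $|\vartheta|=1$ by Proposition~\ref{prop-line} for the pair $P,Q$, and $|\vartheta-1|=1$ by the same result for $P',Q$. Hence $\vartheta=e^{\pm\pi i/3}$, and $m\leq 4$.

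If $m=4$, both values occur. Their ratio is not a primitive sixth root of unity, so neither of these two points is Galois.
\end{proof}

The concurrence of the tangents gives a lower bound for the size of $\Omega$.

\begin{lemma}\label{lemma-orbit}
If there are four Galois points that do not all lie on one line, then $|\Omega|\geq m^2+1$.
\end{lemma}

\begin{proof}
The orbit $\Omega$ contains $\Delta$, so it does not depend on the pair $P,Q$. Choose the pair so that two Galois points lie off the line $PQ$. One of them, say $P'$, is different from $O$.

The $m+1$ points of $D$ lie in distinct fibers of $\pi_{P'}$, and these fibers are contained in $\Omega$. The map $\pi_{P'}$ is unramified at $P$ and $Q$ by Lemma~\ref{lemma-pair}. It ramifies at no more than one point of $R$, because $P'\neq O$. Hence at least $m$ of these fibers have $m$ points.
\end{proof}

Upper bounds for the genus come from the conjugates of $y$. Let $T$ be the $G_P$-orbit of $P$, which is disjoint from $F$. The functions $1$, $x$ and $y\circ\sigma$, with $\sigma\in G_P$, belong to $H^0(F+T)$. Consider the linear map
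$$
\ev:H^0(F+T)\longrightarrow\CC^F,\qquad f\longmapsto (f/x)|_F,
$$
whose kernel is $H^0(T)$. One has $\ev(x)=(1,\dots,1)$. By Proposition~\ref{prop-line}, the vector $\ev(y\circ\sigma)$ vanishes at $\sigma^{-1}(Q)$ and its other entries are $N$-th roots of unity. Suitably ordered, these vectors are the rows of an $m\times m$ matrix $M$ with zeros on the diagonal and $N$-th roots of unity elsewhere.

\begin{prop}\label{prop-genus}
With the notation above, the following hold:
\begin{enumerate}
\item\label{genus1} If $m\geq4$, then $g\leq m^2/4$.
\item\label{genus2} If $N$ is a prime power, then $g\leq m-1$.
\item\label{genus3} If $m\geq65$, then $g\leq(m+3)^2/16$.
\end{enumerate}
\end{prop}

\begin{proof}
\eqref{genus1} Suppose every $y\circ\sigma$ lies in $\langle1,x,y\rangle$. Then $G_P$ acts by projective transformations, so it preserves $\Delta$ and all points of $D$ are Galois. This contradicts Corollary~\ref{cor-collinear}. Hence $1,x,y,y\circ\sigma$ are independent for some $\sigma$. They map $X$ birationally onto a curve of degree at most $m+2$ in $\PP^3$, and~\eqref{eq-cast} applies.

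\eqref{genus2} Let $N$ be a power of $p$, and reduce modulo a prime of $\ZZ[e^{2\pi i/N}]$ above $p$. All off-diagonal entries of $M$ become $1$, so the rows of $M$ together with $(1,\dots,1)$ have rank $m$. The same is then true over $\CC$, that is, $\ev$ is surjective.

Thus $h^0(F+T)=h^0(T)+m$, and Riemann--Roch gives $h^0(K-T-F)=h^0(K-T)$. Since $F$ moves in a pencil, both numbers must be zero. Therefore $g=|T|+1-h^0(T)$. Either $|T|<m$, or $T$ is a fiber of $\pi_P$ and $h^0(T)\geq2$. In both cases $g\leq m-1$.

\eqref{genus3} We use the argument of the classical bound for equiangular lines. The entrywise product of $M$ and $\overline M$ has zeros on the diagonal and ones elsewhere, so it is invertible. Its rank is at most $(\rank M)^2$, and hence $\rank M\geq9$. One can therefore find seven conjugates of $y$ which, together with $x$ and $y$, have independent images under $\ev$. Adding the constant $1$, one obtains a birational model of degree at most $m+8$ in $\PP^9$, and~\eqref{eq-cast} applies.
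\end{proof}

\section{Galois points on curves of positive genus}\label{sec-positive}

\subsection{Curves of genus at least two}

\begin{prop}\label{prop-hyperbolic}
If $g\geq2$ and $\delta(\cC)\geq4$, then $\cC$ is a smooth quartic.
\end{prop}

\begin{proof}
We keep the notation of \S\ref{sec-lines}. Recall that $D-P$ and $D-Q$ are fibers of $\pi_P$ and $\pi_Q$. So if a relation $aK\sim bF$ holds for the fibers of both projections, then $bP\sim bQ$.

\smallskip
\emph{Quartics.} If $m=3$ and $g=3$, the curve is smooth. Suppose $m=3$ and $g=2$. Then $\pi_P$ has four ramification points, whose sum $B$ satisfies $K\sim2B-2F$ and $3B\sim4F$. Hence $3K\sim2F$ and $2P\sim2Q$. It follows that $\Omega$ consists of Weierstrass points, so $|\Omega|\leq6$.

An automorphism of order three fixes at most two of the six Weierstrass points, and therefore none. Thus $3\nmid N$, and no three Galois points are collinear by Corollary~\ref{cor-collinear}. Lemma~\ref{lemma-orbit} gives $|\Omega|\geq10$, a contradiction.

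\smallskip
\emph{Reduction to $g\leq m-1$.} From now on $m\geq4$. By Corollary~\ref{cor-collinear} and Lemma~\ref{lemma-orbit} one has $|\Omega|\geq m^2+1$, so~\eqref{eq-hurwitz} gives
\begin{equation}\label{eq-key}
0<N\theta-1\leq\frac{2g-2}{m^2+1}.
\end{equation}
By Proposition~\ref{prop-genus}\eqref{genus1}, this implies $1<N\theta<\frac32$. Hence $N\leq8$. Also $N\neq6$, since $\theta$ takes no value strictly between $\frac16$ and $\frac14$. Thus $N\in\{3,4,5,7,8\}$, and $g\leq m-1$ by Proposition~\ref{prop-genus}\eqref{genus2}.

\smallskip
\emph{The case $m=4$.} Here $g\in\{2,3\}$, and we claim that $2K\sim(g-1)F$. If $\pi_P$ has no point of index $4$, it has $g+3$ branch values and the claim is the ramification formula. Otherwise $G_P$ is cyclic, with two or four fixed points. With two, the intermediate curve is rational, so $X$ is hyperelliptic and $F$ is twice the hyperelliptic class. With four, $g=3$ and the intermediate curve is elliptic. Their sum $B$ then satisfies $K\sim B$ and $K\sim3B-2F$, so $2K\sim2F$. This proves the claim.

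Consequently $(g-1)P\sim(g-1)Q$. This is impossible if $g=2$. If $g=3$, then $X$ is hyperelliptic and $P$ is a Weierstrass point. Hence $|\Omega|\leq8<17$, a contradiction.

\smallskip
\emph{The cases $m=5$ and $m=7$.} Each group $G_P$ has $(2g-2+2m)/(m-1)$ fixed points, of weight at least $m-2$. Different groups have no common fixed point, because stabilizers are cyclic. Four Galois points thus account for a total weight of at least $3(2g-2+2m)$, which contradicts~\eqref{eq-flex}.

\smallskip
\emph{The remaining cases.} Now $m\geq6$, so $N\geq5$. Since $2g-2\leq2m-4$, inequality~\eqref{eq-key} gives $1<N\theta<\frac54$. This forces $N=7$ and $\theta=\frac16$. Hence $m\leq8$ and $12(g-1)=|\Omega|\geq m^2+1$, which leaves $(m,g)=(6,5)$ and $(8,7)$. By Riemann--Hurwitz, a curve of genus $5$ has no automorphism of order $7$.

Let $(m,g)=(8,7)$. The non-trivial stabilizers in $\Aut(X)$ have order $2$, $3$ or $7$. So $\pi_P$ has seven branch values, all of index $2$, and $2K\sim3F$. Hence $3P\sim3Q$, and $X$ has a pencil of degree three that is totally ramified at $P$. Such a pencil is unique when $g\geq5$, so it is totally ramified at all $72$ points of $\Omega$. But its ramification divisor has degree $18$.
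\end{proof}

\subsection{Elliptic curves}

\begin{prop}\label{prop-elliptic}
If $g=1$, then $\delta(\cC)\leq3$.
\end{prop}

\begin{proof}
Assume $\delta(\cC)\geq4$. Since $N\leq6$, one has $m\leq7$. The linear parts of the elements of $G_P$ form a cyclic group of order $j\in\{2,3,4,6\}$. The case $(m,j)=(6,3)$ cannot occur, because a linear part of order three fixes no point of order two. So either $j=m$, or $j=2$ and $m\in\{4,6\}$.

If two Galois points had $j=2$, the $m-1\geq3$ distinct numbers $\omega_r$ would all be $\pm1$. Hence there are three Galois points with $j=m\in\{3,4,6\}$. Only these three are considered below.

Let $\zeta$ be a primitive $m$-th root of unity. In terms of the group law, $G_P$ is generated by
$$
\sigma_P(z)=P+\varepsilon_P+\zeta(z-P),\qquad \varepsilon_P:=\sigma_P(P)-P.
$$
We first show that $\varepsilon_P=0$. For a pair $P,Q$ there is a permutation $a\mapsto b$ of $\{1,\dots,m-1\}$ with $\sigma_P^a(Q)=\sigma_Q^b(P)$. The differences $a-b$ are distinct modulo $m$, since the $\omega_r$ are distinct. Writing $[a]=1+\zeta+\dots+\zeta^{a-1}$, one has
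\begin{equation}\label{eq-elliptic}
[a]\varepsilon_P-[b]\varepsilon_Q=(1-\zeta^a-\zeta^b)(Q-P).
\end{equation}

\emph{Let $m=3$.} The permutation is $(1\,2)$, and~\eqref{eq-elliptic} gives $\varepsilon_Q=-\varepsilon_P$ and $(2+\zeta)\varepsilon_P=2(Q-P)$. By the first relation the three points have a common value $\varepsilon$, with $2\varepsilon=0$. Adding the second relation cyclically yields $3(2+\zeta)\varepsilon=0$. Hence $\varepsilon=0$.

\emph{Let $m=4$.} The permutation is $(1\,2)$ or $(2\,3)$. Replacing $\zeta$ by $\zeta^{-1}$ if necessary, assume it is $(1\,2)$. Then~\eqref{eq-elliptic} says that
$$
\varepsilon_P-(1+\zeta)\varepsilon_Q,\qquad(1+\zeta)\varepsilon_P-\varepsilon_Q,\qquad\varepsilon_P-\varepsilon_Q
$$
are all equal to $(2-\zeta)(Q-P)$. Hence $\varepsilon_P=\varepsilon_Q=0$.

\emph{Let $m=6$.} Take the fixed point of $\sigma_P$ as the origin, and let $c$ be the fixed point of $\sigma_Q$. Then
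$$
D=\{P\}\cup\{\zeta^aQ\}_{a\in\ZZ/6}=\{Q\}\cup\{c+\zeta^b(P-c)\}_{b\in\ZZ/6},
$$
and adding these points gives $P=Q+6c$. One of the five differences $a-b$ is $\pm1$. For it $\zeta^a-\zeta^b$ is a unit, so the equality $\zeta^aQ=c+\zeta^b(Q+5c)$ shows that $Q\in\ZZ[\zeta]c$. Identify $\ZZ[\zeta]c$ with a quotient ring of $\ZZ[\zeta]$, with $c=1$. Over this ring the two descriptions of $D$ give
$$
(z-P)(z^6-Q^6)=(z-Q)\big((z-1)^6-(P-1)^6\big).
$$
The coefficients of $z^5,\dots,z^2$ show that $15+6Q$, $20+15Q$, $15+20Q$ and $6+15Q$ vanish. Hence $5Q=5$, then $35=21=0$, and finally $7=0$ and $Q=1$. That is, $Q=c$ and $P=0$, as claimed.

\smallskip
In all cases, then, $D$ is an orbit of $\langle G_P,G_Q\rangle$. This group is the product of $G_P$ and its subgroup $\Lambda$ of translations. So $D=P+\Lambda$, where $\Lambda$ is stable under $\zeta$ and has order $m+1$. There are at most two such subgroups: $X[2]$ if $m=3$, and the two eigenlines of $\zeta$ on $X[m+1]$ otherwise.

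Two of the three pairs thus have the same $\Lambda$. They share a point, so they have the same $D$, and the three points are collinear. By Corollary~\ref{cor-collinear}, $m\leq4$ and some ratio of the $\omega_r$ has order six. This contradicts $\omega_r^m=1$.
\end{proof}

\section{Galois points on rational curves}\label{sec-rational}

In this section $X=\PP^1$. Stabilizers in $\Aut(X)$ are no longer finite, so the results of \S\ref{sec-lines} are not available.

\subsection{Singular branches and the dual curve}

\begin{lemma}\label{lemma-cusp}
If $\delta(\cC)\geq4$ and $\mu_z\geq2$, then $(\mu_z,\nu_z)=(2,3)$.
\end{lemma}

\begin{proof}
Write $\mu=\mu_z$ and $\nu=\nu_z$. Let $u$ be a coordinate on $\PP^1$ that vanishes at $z$. Choose affine coordinates $\xi=u^\mu+\cdots$ and $\eta=u^\nu+\cdots$ centered at $\varphi(z)$.

At least three Galois points lie off the tangent $\eta=0$. The projection from such a point $P$ has the form $(\xi+\lambda_P\eta)/(1+\alpha\xi+\beta\eta)$. The stabilizer of $z$ in $G_P$ has order $\mu$, and it acts linearly in a coordinate $u/(1-\gamma_Pu)$. The projection is a power series in the $\mu$-th power of this coordinate, so
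$$
\xi+\lambda_P\eta\equiv u^\mu+\mu\gamma_Pu^{\mu+1}+\tbinom{\mu+1}{2}\gamma_P^2u^{\mu+2}+\cdots\pmod{u^{2\mu}}.
$$
The numbers $\gamma_P$ are distinct by Lemma~\ref{lemma-pair}. If $\mu\geq3$, the coefficients of $u^{\mu+1}$ and $u^{\mu+2}$ give three collinear points on a parabola, which is impossible. So $\mu=2$, and the coefficient of $u^3$ shows that $\nu=3$.
\end{proof}

\begin{prop}\label{prop-reduction}
If $\delta(\cC)\geq4$, then either $m=4$ and at most two of the groups $G_P$ are cyclic, or $m=6$ and at most one of them is cyclic.
\end{prop}

\begin{proof}
Let $\kappa$ be the number of cusps, that is, of points with $\mu_z=2$. Put $f_P=\sum_z\max\{e_P(z)-2,0\}$. If $G_P$ is cyclic, then $f_P=2m-4$. Otherwise $P$ has three branch lines and $f_P=m-4$. By Lemma~\ref{lemma-cusp} and Remark~\ref{rem-branch}, a cusp has weight $2$ and contributes at most $1$ to $\sum_Pf_P$. Any other point contributes at most its weight. Hence~\eqref{eq-flex} gives
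\begin{equation}\label{eq-fP}
\sum_{P\in\Delta}f_P\leq3m-3-\kappa.
\end{equation}
If $m$ is odd, all the groups are cyclic and~\eqref{eq-fP} fails. If $m=4$ or $6$, it gives the stated bounds. Suppose $m\geq8$. Then~\eqref{eq-fP} shows that no $G_P$ is cyclic and that $m+\kappa\leq13$. Each $G_P$ is therefore dihedral or isomorphic to $A_4$.

Put $n=2m-2-\kappa$, so that $\cC^*$ has degree $n+2$. A branch line $\ell$ of $P$ has multiplicity at least
$$
n_\ell:=\sum_{z}\big(e_P(z)-\mu_z\big)
$$
on $\cC^*$, where $z$ runs over the corresponding fiber. The three numbers $n_\ell$ of a given $P$ add up to $n$. Let $c_P=\sum_\ell n_\ell(n_\ell-1)$. Different Galois points have different branch lines, so the genus formula for $\cC^*$ gives
$$
\sum_{P\in\Delta}c_P\leq n(n+1).
$$

It is enough to show that $4c_P>n(n+1)$ for all $P$. If $G_P\cong A_4$, then $n\geq21$ and this follows from $c_P\geq n^2/3-n$. If $G_P$ is dihedral, its fiber of index $m/2\geq4$ contains no cusp. So one of the numbers $n_\ell$ equals $h:=m-2\geq6$. With $j=n-h$ one has $c_P\geq h(h-1)+j^2/2-j$, and therefore
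$$
4c_P-n(n+1)\geq\Big(j-h-\frac52\Big)^2+2h^2-10h-\frac{25}4>0.\qedhere
$$
\end{proof}

\subsection{Rational quintics}
Let $m=4$. A Galois point is called \emph{cyclic} or \emph{Klein} according to whether its group is $\ZZ/4$ or $(\ZZ/2)^2$.

The map $\varphi$ is given by a three-dimensional space $V$ of polynomials in $t$ of degree at most $5$. The projection from the point $t=s$ is given by the pencil of quartics $W_s=\{f\mid(t-s)f\in V\}$. For a pencil spanned by $\sum a_it^i$ and $\sum b_it^i$, put $p_{ij}=a_ib_j-a_jb_i$. The equations
\begin{equation}\label{eq-transvectant}
2p_{14}=p_{23},\qquad 2p_{03}=p_{12},\qquad 8p_{04}=p_{13}
\end{equation}
express the vanishing of the third transvectant of the two quartics, so their solution set is invariant under $\PGL(2,\CC)$. They hold for $W=\langle t^2,1+t^4\rangle$. The Galois pencils with group $(\ZZ/2)^2$ form the orbit of $W$, so all of them satisfy~\eqref{eq-transvectant}.

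\begin{lemma}\label{lemma-quintic}
A rational quintic has at most three Klein points. If it has a cyclic point, then it has at most one Klein point.
\end{lemma}

\begin{proof}
Choose $t$ to be finite on $\Delta$, and let $v_1,v_2,v_3$ be a basis of $V$. The Pl\"ucker coordinates of $W_s$ are the coefficients in $t,t'$ of
$$
\frac{\det\big(v_i(s),\,v_i(t),\,v_i(t')\big)}{(t-s)(t'-s)},
$$
so they have degree at most $3$ in $s$. If there are four Klein points, then every $W_s$ satisfies~\eqref{eq-transvectant}.

A pencil near $W$ is spanned by $t^2+a_1t+a_3t^3+a_4t^4$ and $1+b_1t+b_3t^3+(1+b_4)t^4$. In this chart the linear parts of~\eqref{eq-transvectant} are $2a_1=b_3$, $2a_3=b_1$ and $a_4=0$. The solution set is thus smooth of dimension three at $W$. Near $W$ it coincides with the orbit of $W$, which also has dimension three. It follows that all points near a Klein point are Galois, contrary to the finiteness of $\Delta$.

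Now let $P$ be a cyclic point. Choose $t$ so that $G_P$ is generated by $t\mapsto it$ and $P$ is $t=a$, with $a\in\{0,1\}$. Then
$$
V=\langle\,t-a,\ (t-a)t^4,\ f\,\rangle,\qquad f=c_0+c_2t^2+c_3t^3+c_4t^4\neq0.
$$
Any other Galois point has $s\neq0,a,\infty$ by Lemma~\ref{lemma-pair}, and $W_s$ is spanned by
$$
(t-a)\,\frac{t^4-s^4}{t-s}\qquad\text{and}\qquad(s-a)\,\frac{f(t)-f(s)}{t-s}-f(s).
$$
The equations~\eqref{eq-transvectant} become $E_1=E_2=E_3=0$, where
\begin{align*}
E_1&=2c_4s^2+c_3s+2c_2+ac_3,\\
E_2&=(c_2+2ac_3)s^2+ac_2s+2c_0,\\
E_3&=8(c_0+ac_2s+ac_3s^2+ac_4s^3)+(s-a)^2(c_2+c_3s).
\end{align*}
They imply the vanishing of
$$
E_4:=E_3-4E_2-4asE_1=c_3s^3-3(c_2+2ac_3)s^2-3a(2c_2+ac_3)s+a^2c_2.
$$

Suppose there are two Klein points. They are the roots of a polynomial $\Pi=\alpha s^2+\beta s+\gamma$ with $\alpha\gamma\neq0$, and $\Pi$ divides each $E_i$. Note that $c_2=c_3=0$ is impossible, since $E_1$ and $E_2$ would then give $f=0$. This rules out $a=0$, for which $E_4=s^2(c_3s-3c_2)$. It also rules out $\beta=0$ when $a=1$.

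So let $a=\beta=1$. Then $E_1=c_3\Pi$ and $E_2=c_2\Pi$, which shows that $c_2$ and $c_3$ are both non-zero. With $\lambda=c_3/c_2$ one finds $\alpha=1+2\lambda$ and $\gamma=1+2/\lambda$. The extreme coefficients of $E_4$ give $E_4=c_2\,\Pi\cdot(\lambda s/\alpha+1/\gamma)$. Comparing the other two coefficients yields
$$
16\lambda^3+41\lambda^2+30\lambda+6=0,\qquad6\lambda^3+30\lambda^2+41\lambda+16=0.
$$
The sum and the difference of these polynomials are $(\lambda+1)(22\lambda^2+49\lambda+22)$ and $(\lambda-1)(10\lambda^2+21\lambda+10)$. They have no common root, a contradiction.
\end{proof}

\subsection{Rational septics}
Let $m=6$ and let $P$ be a Galois point with $G_P\cong S_3$. Choose a coordinate $w$ in which $G_P$ is generated by $w\mapsto e^{2\pi i/3}w$ and $w\mapsto1/w$. The normalizer of $G_P$ consists of the maps $w\mapsto\zeta w^{\pm1}$ with $\zeta^6=1$. Therefore
$$
J(P):=\frac{2-w(P)^6-w(P)^{-6}}{27}
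$$
does not depend on the choice of $w$. Unless $J(P)\in\{0,\frac4{27},\infty\}$, the identity is the only element of the normalizer that fixes $P$.

\begin{lemma}\label{lemma-septic}
A rational septic has at most two Galois points with group $S_3$.
\end{lemma}

\begin{proof}
Let $P\neq Q$ be two such points. We show that $P$ determines $Q$.

The subgroup of order three of $G_P$ has two orbits on $Q+R$. One of them, $T_P$, is contained in $R$. Define $T_Q$ in the same way. Such a subgroup is determined by a free orbit, so $T_P\neq T_Q$. Choose a coordinate $t$ with $T_P=\{0,1,\infty\}$. Then $\rho(t)=1-1/t$ belongs to $G_P$. Since $R$ has five points, there are two cases.

\smallskip
{\bf (i) The triples share two points.} Say $T_Q=\{0,\infty,p\}$, so that $t\mapsto p-p^2/t$ belongs to $G_Q$. If $q$ is the fifth point of $R$, then
$$
\{q,Q\}=\Big\{1-\frac1p,\ \frac1{1-p}\Big\},\qquad\{q,P\}=\Big\{p-p^2,\ \frac{p^2}{p-1}\Big\}.
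$$
Replacing $t$ by $1/t$ if necessary, assume $q=1-1/p$. The choice $q=p-p^2$ gives $p^2=-1$ and $P=Q$. Hence
$$
p^3=(p-1)^2,\qquad Q=\frac1{1-p},\qquad P=p-p^2.
$$

{\bf (ii) The triples share one point.} Say $T_Q=\{\infty,p,q\}$ with $p=\rho(q)$. Put $z=q+1/q$, so that $p-q=1-z$. The element $\rho'(t)=p-(p-q)^2/(t-q)$ of $G_Q$ permutes $0,1,P$ cyclically. If $\rho'(0)=1$, then $(1-z)^2=1$. Since $q\neq1$, this gives $q^2=-1$ and $P=Q$. Hence $\rho'(1)=0$, which means
$$
z^2=z+1,\qquad Q=\frac1{1-q},\qquad P=\frac{q-1}{q^2}.
$$
Replacing $t$ by $1-t$ changes $q$ into $1/q$, so this configuration depends only on $z$.

\smallskip
There are thus at most five configurations, and we compute $J(P)$ for each. The function $h(t)=t+\rho(t)+\rho^2(t)$ is the quotient map by $\langle\rho\rangle$. Its branch values are the roots $h_\pm$ of $n(h)=h^2-3h+9$, and $w^{3}$ is a constant multiple of $(h-h_+)/(h-h_-)$ for a suitable labeling.

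The involution $w^3\mapsto w^{-3}$ exchanges $h_+$ with $h_-$, and $\infty$ with $h_Q:=h(Q)$. So it is $h\mapsto h'=h_Q+n(h_Q)/(h-h_Q)$. In particular, $T_P$ and $Q$ determine $G_P$. With $h_P:=h(P)$ one obtains
$$
J(P)=\frac{(h_P-h_P')^2}{n(h_P)\,n(h_P')}=\frac{\big((h_P-h_Q)^2-n(h_Q)\big)^2}{n(h_Q)\,n(h_P)^2}.
$$

In case (i) one has $h_Q=2p+1$ and $h_P=-2p^2+2p-2$, so
$$
J(P)=\frac{(4p^2-2p+6)^2}{(4p^2-2p+7)(6p^2-2p+15)^2}.
$$
This equals $0.021\ldots$ for the real root $p$, and has modulus $0.160\ldots$ for the other two roots. As $\QQ(p)$ is a cubic field, the three values are distinct cubic irrationals.

In case (ii) one has $n(h_Q)=1-z$, $n(h_P)=z$ and $(h_P-h_Q)^2=11z-18$, so
$$
J(P)=-\frac{(12z-19)^2}{z}=\frac{1129\pm505\sqrt5}{2},
$$
with one sign for each value of $z$.

The five values are distinct and irrational. Let $Q'\neq P$ be any Galois point with group $S_3$. The pairs $(P,Q)$ and $(P,Q')$ give the same value $J(P)$, so they have the same configuration. Hence some element of the normalizer of $G_P$ fixes $P$ and sends $Q$ to $Q'$. Since $J(P)$ is irrational, this element is the identity and $Q'=Q$.
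\end{proof}

\section{A bound for the number of inner Galois points}\label{sec-main}

The results of the previous sections can now be put together.

\begin{thm}\label{thm-main}
Let $\cC\subset\PP^2$ be an irreducible complex curve of degree $d\geq4$. Then
$$
\delta(\cC)\leq4,
$$
with equality if and only if $\cC$ is projectively equivalent to $X_0^4+X_1^4+X_1X_2^3=0$. In particular, a singular curve has at most three inner Galois points.
\end{thm}

\begin{proof}
Assume $\delta(\cC)\geq4$. If $g=0$, Proposition~\ref{prop-reduction} leaves two cases. For $m=4$, Lemma~\ref{lemma-quintic} allows either three Klein points alone, or two cyclic points and one Klein point, at most. For $m=6$, Lemma~\ref{lemma-septic} allows at most two points with group $S_3$ besides the possible cyclic one. In both cases $\delta(\cC)\leq3$, so $g\geq1$.

By Propositions~\ref{prop-hyperbolic} and~\ref{prop-elliptic}, the curve is a smooth quartic. The theorem now follows from the result of \cite{MY,Yos} recalled at~\eqref{eq-quartic}.
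\end{proof}

\begin{thm}\label{thm-large}
An irreducible complex plane curve of degree $d\geq66$ has at most one inner Galois point.
\end{thm}

\begin{proof}
Let $P\neq Q$ be Galois points and $m\geq65$. If $g=1$, then $m-1\leq N\leq6$, which is false. If $g\geq2$, then $|\Omega|\geq m+1$ and $N\geq m-1$. By~\eqref{eq-hurwitz} and Proposition~\ref{prop-genus}\eqref{genus3},
$$
\frac{(m+1)(m-7)}6\leq2g-2\leq\frac{(m+3)^2}8-2.
$$
This implies $m\leq42$, a contradiction.

Let $g=0$. Since $m>60$, both groups are cyclic or dihedral. Put $k=2$ if $m$ is even and $k=1$ otherwise. Let $Z_P\subset G_P$ and $Z_Q\subset G_Q$ be the cyclic subgroups of index $k$. The set $Q+R$ is the union of $k$ orbits of $Z_P$, each lying on an invariant circle, and likewise for $P+R$ and $Z_Q$. Each circle of one family contains at least five points of $R$, so it shares three points with a circle of the other family. Hence the two families coincide.

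Suppose there are two distinct circles. They are disjoint, and only one pair of points is symmetric with respect to both. This pair is fixed by $Z_P$ and by $Z_Q$, so $Z_P=Z_Q$.

Suppose there is a single circle. Then $Z_P$ and $Z_Q$ are generated by the shifts by $k$ steps in the cyclic orders of $Q+R$ and $P+R$. These two M\"obius transformations agree at all but at most $2k$ points of $R$, so they are equal. In either case Lemma~\ref{lemma-pair} is contradicted.
\end{proof}

\begin{exam}
The bound for singular curves is sharp. A rational quartic with three Galois points was found by computer in~\cite{F-quartic}. An example of degree five is the curve parametrized by
$$
t\longmapsto[X_0:X_1:X_2]=[\,t^5+2t^2:t^4-t:2t^3+1\,].
$$
The projection from the point $t=1$ is
$$
\frac{X_0-X_1-X_2}{X_1}=\frac{(t^2-1)^2}{t^3+t^2+t}.
$$
It has degree four, so the point is smooth. Up to a constant factor, this is the duplication formula of the elliptic curve $y^2=t^3+t^2+t$. It is therefore Galois, with group induced by the translations by $2$-torsion points. The map $t\mapsto e^{2\pi i/3}t$ comes from a projective transformation, so all three points with $t^3=1$ are Galois. By Theorem~\ref{thm-main} there are no others.
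\end{exam}

\begin{rem}
The number $66$ in Theorem~\ref{thm-large} is not claimed to be optimal. Some restriction on the degree is necessary, since there are rational sextics with two inner Galois points (see \cite[Theorem~2]{F-two}).
\end{rem}

\begin{thebibliography}{99}

\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.A.~Griffiths, and J.~Harris, \emph{Geometry of algebraic curves, Vol.~I}, Springer, New York, 1985.

\bibitem{F-bounds} S.~Fukasawa, \emph{Bounds for the number of Galois points for plane curves}, arXiv:1404.4413.

\bibitem{F-quartic} S.~Fukasawa, \emph{Rational curves of degree four with two inner Galois points}, arXiv:1511.02598.

\bibitem{F-zero} S.~Fukasawa, \emph{On the number of Galois points for a plane curve in characteristic zero}, arXiv:1604.01907.

\bibitem{F-two} S.~Fukasawa, \emph{A birational embedding of an algebraic curve into a projective plane with two Galois points}, arXiv:1611.03953.

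\bibitem{GH} P.~Griffiths and J.~Harris, \emph{Principles of algebraic geometry}, Wiley, New York, 1978.

\bibitem{KLT} G.~Korchm\'aros, S.~Lia, and M.~Timpanella, \emph{Curves with more than one inner Galois point}, arXiv:1902.10201.

\bibitem{Miura} K.~Miura, \emph{Galois points on singular plane quartic curves}, J. Algebra \textbf{287} (2005), 283--293.

\bibitem{MY} K.~Miura and H.~Yoshihara, \emph{Field theory for function fields of plane quartic curves}, J. Algebra \textbf{226} (2000), 283--294.

\bibitem{Yos} H.~Yoshihara, \emph{Function field theory of plane curves by dual curves}, J. Algebra \textbf{239} (2001), 340--355.

\end{thebibliography}

\end{document}
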